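# A short proof of the Gaubert–Qu formula for the contraction rate of order-preserving flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Qu determined the exact contraction rate, in Thompson's metric, of an order-preserving flow on a cone in a Banach space. We prove their theorem in full generality from a few-line comparison lemma, applied to a rescaled trajectory. The proof uses no invariance theorem, tangent cones, duality or Finsler geometry. It also characterizes the rate for non-differentiable vector fields. As a supplement, we give short proofs of their two theorems on the generalized Riccati equation.

## 1. Introduction

### Setting

Let $X$ be a Banach space; a complex space is regarded as a real one. Let $\mathcal C\subset X$ be a closed convex pointed cone with nonempty interior $\mathcal C_0$. Write $x\le y$ if $y-x\in\mathcal C$, and $x\ll y$ if $y-x\in\mathcal C_0$. Note that $x\le y\ll z$ implies $x\ll z$.

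For $y\in\mathcal C_0$ put $M(x/y)=\inf\{c\in\mathbb R: x\le cy\}$. Thompson's metric [10] on $\mathcal C_0$ is
$$d(x,y)=\log\max\{M(x/y),M(y/x)\}.$$
Since $\mathcal C$ is closed, $M(x/y)\le c$ is equivalent to $x\le cy$. Hence
$$d(x,y)\le r\iff e^{-r}x\le y\ \text{ and }\ e^{-r}y\le x. \tag{1}$$

Let $J=[0,T)$ with $0<T\le\infty$. Let $U\subset\mathcal C_0$ be a nonempty open set with $\lambda U\subset U$ for all $\lambda\in(0,1]$, and let $\phi:J\times U\to X$. A *solution* on $[s,b]\subset J$ is a differentiable curve $x:[s,b]\to U$ with $\dot x(t)=\phi(t,x(t))$. Derivatives at endpoints are one-sided. We assume that solutions exist locally and preserve order:

* **(E)** For each $(s,x_0)\in J\times U$ there is a solution with $x(s)=x_0$ on some interval $[s,b]$ with $b>s$.
* **(O)** If $x,y$ are solutions on $[s,b]$ and $x(s)\le y(s)$, then $x(b)\le y(b)$.

Call $\alpha\in\mathbb R$, of either sign, a *contraction rate* if any two solutions on any interval $[s,b]\subset J$ satisfy
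$$d(x(b),y(b))\le e^{-\alpha(b-s)}\,d(x(s),y(s)).$$

**Theorem 1.** *Assume (E) and (O). For $\alpha\in\mathbb R$, the following are equivalent.*

* **(a)** *$\alpha$ is a contraction rate.*
* **(b)** *$\phi(t,x)\le e^{r}\phi(t,e^{-r}x)-\alpha r x$ for all $t\in J$, $x\in U$ and $r\ge0$.*

*If each $\phi_t=\phi(t,\cdot)$ is Fréchet differentiable, they are also equivalent to:*

* **(c)** *$D\phi_t(x)x-\phi(t,x)\le-\alpha x$ for all $t\in J$ and $x\in U$.*

*In that case the best contraction rate is*
$$\alpha^*=-\sup_{t\in J,\ x\in U}M\big((D\phi_t(x)x-\phi(t,x))/x\big), \tag{2}$$
*where $\alpha^*=-\infty$ means that no contraction rate exists.*

Formula (2) is the main theorem of Gaubert and Qu [1, Theorems 1.1 and 3.5]. They assume that $\phi$ is continuous, and differentiable in $x$ with derivative bounded on bounded sets. The Cauchy–Lipschitz theorem, which they use to define the flow, then gives (E), and (O) is their definition of an order-preserving flow on $U$. So Theorem 1 contains their theorem at full strength. In particular, the cone need not be normal, and $U$ need not be convex or invariant.

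### Earlier proofs

The only proof of the full statement that I know is the original one [1, Propositions 3.3 and 3.4]. It introduces an auxiliary differential equation on $X\times X\times\mathbb R$, and changes variables nonlinearly to make a certain set convex. It then proves that this set is invariant by Martin's theorem on differential equations in closed subsets of Banach spaces [5]. Checking Martin's hypothesis requires the Redheffer–Walter characterization of order-preserving flows [7] and a Hahn–Banach description of tangent cones.

Nussbaum's earlier Finsler method [6] also treats flows that do not preserve order. As explained in [1, §4.1], it needs a geodesic convexity assumption on the domain. For the cone $\mathbb R^n_+$ there is a short argument using logarithmic coordinates and the $\ell^\infty$ matrix measure; see Sontag [8] for a recent use, and [2] for related results on monotone systems. That argument is specific to the orthant and also uses convexity.

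### What is new

Section 2 replaces the invariance argument, together with the theorems it rests on, by Lemma 2 and the one-line computation (3). That section is the whole proof, and it uses no outside result beyond elementary calculus. It also gives the equivalence (a)⇔(b) with no continuity, Lipschitz or differentiability assumption on $\phi$.

The ingredients have precedents. Combining scaling with monotonicity is the classical way to obtain non-expansiveness in Thompson's metric [3, 4, 10]. Lemma 2 is a variant of the comparison theorem of Müller, Kamke and Volkmann (see [9, 11]). It is easier here because order preservation is given, so it never has to be translated into a condition on $\phi$. The easy implications (a)⇒(b)⇒(c) are proved as in [1].

Section 3, which is not needed for Theorem 1, reproves the other two theorems stated in the introduction of [1].

## 2. Proof of Theorem 1

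**Lemma 2.** *Assume (E) and (O). Let $x$ be a solution on $[s,b]$, and let $z:[s,b]\to U$ be differentiable with $\dot z(t)\ll\phi(t,z(t))$ for all $t$. If $z(s)\le x(s)$, then $z(b)\le x(b)$.*

*Proof.* Since $\mathcal C$ is closed, there is a largest $\tau\in[s,b]$ with $z(\tau)\le x(\tau)$. Suppose $\tau<b$. By (E), there is a solution $w$ starting from $w(\tau)=z(\tau)$. As $t\downarrow\tau$,
$$\frac{w(t)-z(t)}{t-\tau}\longrightarrow\phi(\tau,z(\tau))-\dot z(\tau)\in\mathcal C_0 .$$
So $z(t)\le w(t)$ for $t$ slightly larger than $\tau$. But $w(t)\le x(t)$ by (O), which contradicts the maximality of $\tau$. ∎

**(b)⇒(a).** Let $x,y$ be solutions on $[s,b]$. Fix $\beta<\alpha$ and $r_0>d(x(s),y(s))$, and put
$$r(t)=r_0e^{-\beta(t-s)},\qquad z(t)=e^{-r(t)}y(t).$$
Then $z(t)\in U$ because $r(t)>0$, and $z(s)\le x(s)$ by (1). Applying (b) at the point $y(t)$ gives
$$\dot z=\beta rz+e^{-r}\phi(t,y)\ \le\ \phi(t,z)-(\alpha-\beta)rz\ \ll\ \phi(t,z). \tag{3}$$
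By Lemma 2, $e^{-r(b)}y(b)\le x(b)$. The same holds with $x$ and $y$ exchanged, so
$$d(x(b),y(b))\le r_0e^{-\beta(b-s)}.$$
Let $\beta\uparrow\alpha$ and $r_0\downarrow d(x(s),y(s))$.

**(a)⇒(b).** Let $x,y$ be solutions starting at time $s$ from $x_0\in U$ and $e^{-r}x_0$. Their initial distance is $r$. By (a) and (1), the curve
$$t\mapsto\exp\big(re^{-\alpha(t-s)}\big)\,y(t)-x(t)$$
lies in $\mathcal C$. It vanishes at $t=s$, so its right derivative there also lies in $\mathcal C$. This derivative is $e^r\phi(s,e^{-r}x_0)-\alpha rx_0-\phi(s,x_0)$.

**(b)⇔(c).** Fix $t\in J$ and $x\in U$, and let $g(r)=e^r\phi(t,e^{-r}x)-\alpha rx$ for $r\ge0$. Condition (b) says that $g(r)\ge g(0)$. By the chain rule,
$$g'(r)=e^r\big(\phi(t,u)-D\phi_t(u)u-\alpha u\big),\qquad u=e^{-r}x\in U.$$
If (b) holds, then $g'(0)\ge0$, which is (c).

If (c) holds, then $g'\ge0$ everywhere, and hence $g(r)\ge g(0)$. This standard step is itself a case of Lemma 2, whose proof uses no property of $U$. Apply the lemma to the zero vector field on $[0,\infty)\times X$, the solution $0$, and the curve $\rho\mapsto g(0)-g(\rho)-\varepsilon\rho x$; then let $\varepsilon\downarrow0$.

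Finally, (c) says exactly that $\alpha\le\alpha^*$. This proves (2). ∎

**Remark.** The classical scaling argument would compare $x$ with the solution starting from $e^{-r_0}y(s)$. The hypotheses do not say that this third solution stays in $U$ until time $b$. The curve $z$ stays in $U$ automatically, and Lemma 2 needs its auxiliary solution only for an arbitrarily short time. This is why no convexity or invariance of $U$ is required.

## 3. The generalized Riccati equation

Now let $X$ be the space of real symmetric $n\times n$ matrices, ordered by the positive semidefinite cone. Consider $\dot P=\phi(P)$, where
$$\phi(P)=A^\top P+PA+C^\top PC+Q-N^\top S^{-1}N,$$
$$N=B^\top P+D^\top PC+L,\qquad S=R+D^\top PD .$$
The coefficients are constant, with $A,C\in\mathbb R^{n\times n}$, $B,D,L^\top\in\mathbb R^{n\times k}$, and $Q,R$ symmetric. Following the hypotheses of [1, §5.2], call the data *admissible* if
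$$W=\begin{pmatrix}Q&L^\top\\ L&R\end{pmatrix}\ge0\qquad\text{and}\qquad\ker R\cap\ker D=\{0\}.$$
Then $S\gg0$ whenever $P\gg0$. So $\phi$ is smooth on $\mathcal C_0$, and (E) holds on every open subset of $\mathcal C_0$.

**Theorem 3** ([1, Theorems 1.2 and 5.3]). *For admissible data, the flow is order-preserving and non-expansive on $(\mathcal C_0,d)$. If moreover $W\gg0$, so that $\widetilde Q=Q-L^\top R^{-1}L\gg0$, then:*

1. *If $P_0\gg0$, $\alpha>0$ and $\alpha P_0\le\widetilde Q$, then $\alpha$ is a contraction rate on $\{P:0\ll P\ll P_0\}$.*
2. *Solutions exist in $\mathcal C_0$ for all positive times. For each $t>0$, the time-$t$ map has Lipschitz constant less than $1$ on every subset of $\mathcal C_0$ that is bounded above.*

*Proof.* We use the usual completion of squares from linear-quadratic control (cf. [12]). For $K\in\mathbb R^{k\times n}$ put
$$\mathcal L_K(P)=(A+BK)^\top P+P(A+BK)+(C+DK)^\top P(C+DK),$$
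$$W_K=Q+K^\top L+L^\top K+K^\top RK\ \ge 0.$$
With $K_P=-S^{-1}N$, we have $\mathcal L_K(P)+W_K=\phi(P)+(K-K_P)^\top S(K-K_P)$. Thus, whenever $S\gg0$,
$$\phi(P)\le\mathcal L_K(P)+W_K,\quad\text{with equality for }K=K_P. \tag{4}$$
The linear map $\mathcal L_K$ also satisfies
$$Y\ge0,\ Yv=0\quad\Longrightarrow\quad v^\top\mathcal L_K(Y)v\ge0. \tag{5}$$

*Order preservation.* Let $P_1,P_2$ be solutions on $[s,b]$ with $P_1(s)\le P_2(s)$, and let $K(t)=K_{P_2(t)}$. Choose $c$ with $\mathcal L_{K(t)}(I)\ll cI$ on $[s,b]$. For $\varepsilon>0$ put $Y=P_2-P_1+\varepsilon e^{ct}I$. Then $Y(s)\gg0$, and (4) gives $\dot Y\gg\mathcal L_K(Y)$.

At a first time when $Y$ has a null vector $v\ne0$, we would have $v^\top\dot Yv\le0$, contradicting (5). So $Y(b)\gg0$. Letting $\varepsilon\downarrow0$ proves (O).

*Contraction.* Apply (4) with $K=K_{e^{-r}P}$, where $r\ge0$:
$$e^r\phi(e^{-r}P)=\mathcal L_K(P)+e^rW_K\ \ge\ \phi(P)+(e^r-1)W_K\ \ge\ \phi(P)+rW_K .$$
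Since $W_K\ge0$, condition (b) holds on $\mathcal C_0$ with $\alpha=0$. If $W\gg0$, then
$$W_K=\widetilde Q+(K+R^{-1}L)^\top R(K+R^{-1}L)\ge\widetilde Q .$$
In the situation of part 1, this gives $W_K\ge\alpha P$ for $P\ll P_0$. So (b) holds with this $\alpha$, and Theorem 1 proves part 1.

*Part 2.* Since $R\gg0$, the field $\phi$ is smooth and (4) holds on a neighbourhood of the closed cone. At a first time when a solution starting in $\mathcal C_0$ has a null vector $v\ne0$, (4) and (5) would give $0\ge v^\top\dot Pv\ge v^\top\widetilde Qv>0$. So the solution stays positive definite.

Taking $K=0$ in (4) gives $\frac{d}{dt}\operatorname{tr}P\le c_1(1+\operatorname{tr}P)$, where $c_1\ge0$ depends only on the data. Hence
$$0\ll P(t)\ll e^{c_1t}\big(1+\operatorname{tr}P(0)\big)I .$$
Solutions are therefore global. Moreover, all solutions starting in a set that is bounded above satisfy $P\ll P_0$ on $[0,t]$ for a common $P_0$. Now apply part 1. ∎

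Let $\nu$ be a symmetric gauge function, that is, a norm on $\mathbb R^n$ invariant under permutations and sign changes of the coordinates. The associated invariant Finsler metric is
$$d_\nu(P_1,P_2)=\nu(\log\lambda_1,\dots,\log\lambda_n),$$
where the $\lambda_i$ are the eigenvalues of $P_1^{-1}P_2$. The sup-norm gives Thompson's metric. The next theorem is proved in [1, §6] using subdifferentials of spectral functions. One linear example suffices.

**Theorem 4** ([1, Theorem 1.3]). *The flow is non-expansive in $d_\nu$ for all admissible data if and only if $\nu$ is a multiple of the sup-norm. The same holds if only data with $W\gg0$ are allowed.*

*Proof.* The "if" part is contained in Theorem 3.

For the converse, let $C$ be the shift on the standard basis, so $Ce_1=0$ and $Ce_j=e_{j-1}$ for $j\ge2$. Take $A=-\frac12C^\top C$, $R=I$, and $B,D,L,Q$ all zero. Diagonal matrices $P=\operatorname{diag}(p_1,\dots,p_n)$ then stay diagonal and evolve by
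$$\dot p_1=0,\qquad\dot p_j=p_{j-1}-p_j\quad(j\ge2).$$
The identity is stationary, and $p_j(t)\to p_1(0)$ as $t\to\infty$, by induction on $j$. In particular, the solution starting from $\operatorname{diag}(2,1,\dots,1)$ tends to $2I$. Non-expansiveness applied to this solution and $I$ gives
$$\nu(1,\dots,1)\le\nu(1,0,\dots,0). \tag{6}$$

If only $W\gg0$ is allowed, take $Q=\varepsilon I$ instead. This adds $\varepsilon tI$ to both solutions. Letting $\varepsilon\downarrow0$ and then $t\to\infty$ gives (6) again.

The function $\nu$ is convex and even in each coordinate, so it is nondecreasing in the absolute value of each coordinate. Hence
$$\nu(1,0,\dots,0)\,\|\xi\|_\infty\le\nu(\xi)\le\nu(1,\dots,1)\,\|\xi\|_\infty\qquad(\xi\in\mathbb R^n).$$
By (6), both inequalities are equalities. ∎
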